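\documentclass[12pt,a4paper]{article}
\usepackage{jheppub}

\title{$\mathsf{SU(5)\times SU(5)}$ string unification with TeV-scale supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Supersymmetric $\mathsf{SU(5)\times SU(5)}$ unification has been found to be incompatible with the weakly coupled heterotic string unless supersymmetry is broken near $10^{15}$~GeV. We show that this obstruction disappears if an $\mathsf{SU(4)}$ subgroup of the right-handed factor survives for about three decades below the unification scale. For every supersymmetry scale between 1 and 10~TeV, we prove that the two-loop renormalization group equations have a solution in which the gauge couplings unify exactly with gravity, at a string coupling between $0.88$ and $1$. Below the $\mathsf{SU(4)}$ scale, the only new charged multiplets are a weak triplet at the supersymmetry scale and a colour octet near $10^{10}$--$10^{11}$~GeV. The $15$ representations are not needed. The same result holds for a second spectrum, which contains only representations allowed at Ka\v{c}--Moody level one. At one loop, both spectra have the smallest $\mathsf{SU(4)}$ coupling that this breaking pattern allows for a given string coupling.}

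\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

The meeting of the gauge couplings in the minimal supersymmetric standard model (MSSM) is one of the main arguments for grand unified theories (GUTs). The heterotic string asks for more, since it also ties the unified coupling $\alpha_U$ to the unification scale $\Lambda$. At Ka\v{c}--Moody level one~\cite{Kaplunovsky,Dienes},
\begin{equation}\label{string}
\alpha_U=\frac{g_{\rm st}^2}{4\pi}\,,\qquad \Lambda=g_{\rm st}\Lambda_s\,,\qquad \Lambda_s=5.27\times10^{17}~\text{GeV}.
\end{equation}
Following Refs.~\cite{EFG,Franco}, we call unification perturbative when $g_{\rm st}\le1$, that is, $\alpha_U^{-1}\ge4\pi$.

The left-right group $\mathsf{SU(5)}_L\times\mathsf{SU(5)}_R$~\cite{DW,Cho,Mohapatra} is a natural place to test this relation, because product groups are common in string constructions. If the two factors have equal couplings, the Standard Model (SM) couplings are normalized as
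\begin{equation}\label{norm}
\alpha_U=\tfrac{13}{3}\,\alpha_y=\alpha_w=2\,\alpha_s\,,
\end{equation}
which corresponds to $\sin^2\theta_W=3/16$.

Emmanuel-Costa, Franco and Gonz\'alez Felipe~\cite{EFG} showed that Eq.~\eqref{norm} can be satisfied with low-energy supersymmetry (SUSY). They used intermediate triplets from the $15+\overline{15}$, together with a triplet and an octet from the $24$. They found that Eq.~\eqref{string} fails in their model, and asked whether further representations could repair it. Franco~\cite{Franco} traced the failure to the hypercharge coupling and obtained string unification only for a SUSY scale $M_S\simeq1.3\times10^{15}$~GeV, or without SUSY. He also argued that intermediate gauge bosons cannot help, since an Abelian beta function has no negative contributions.

In this work we obtain string unification for $M_S$ between 1 and 10~TeV, eleven to twelve orders of magnitude lower. The right-handed part of hypercharge lies entirely inside an $\mathsf{SU(4)}$ subgroup of $\mathsf{SU(5)}_R$. While that subgroup is unbroken, it is asymptotically free and the running of $\alpha_y$ is reversed. We keep the fermion representations and both conditions~\eqref{string} and~\eqref{norm}, and we change the order of the breaking scales.

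Several ingredients come from earlier work. Mohapatra~\cite{Mohapatra} corrected the weak angle by assuming a larger coupling for $\mathsf{SU(5)}_R$. An intermediate phase with unbroken $\mathsf{SU(5)}_R$ was used by Lee and Mohapatra~\cite{LM} and by Babu, Mohapatra and Thapa~\cite{BMT}, in non-supersymmetric models. Our intermediate gauge group is familiar from vector leptoquark models~\cite{DSZ,DGN}. Light adjoint remnants were proposed for canonical string unification in Ref.~\cite{BFY}, and hypercharge-neutral doublets in Ref.~\cite{DF}. To our knowledge, the $\mathsf{SU(4)}_R$ phase of $\mathsf{SU(5)\times SU(5)}$ and the resulting string unification are new.

Section~\ref{sec:model} describes the breaking pattern and the spectrum. In Sec.~\ref{sec:gut} we derive the unification conditions and solve them at one loop. The two-loop result is stated and proved in Sec.~\ref{sec:two}, and we conclude in Sec.~\ref{sec:concl}. All calculations are analytic.

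\section{The model}
\label{sec:model}

Each generation consists of
\begin{equation}
\begin{aligned}
\psi&=(D^c,e,\nu)\sim(\overline5,1), & \chi&=(U^c,u,d,E^c)\sim(10,1),\\
\psi^c&=(D,e^c,\nu^c)\sim(1,5), & \chi^c&=(U,u^c,d^c,E)\sim(1,\overline{10}).
\end{aligned}
\end{equation}
From the Higgs sector of Ref.~\cite{EFG} we keep the adjoints $\Phi_{L,R}$, the quintets $\phi_{L,R}$ and $\phi^c_{L,R}$, and the pair $\omega\sim(5,\overline5)$, $\overline\omega\sim(\overline5,5)$. The $15$'s and the $(10,\overline{10})$ are dropped, and R-parity is assumed. The breaking pattern is
\begin{equation}\label{pattern}
\begin{array}{c}
\mathsf{SU(5)}_L\times\mathsf{SU(5)}_R\\
\downarrow\Lambda\\
\mathsf{SU(3)}_L\times\mathsf{SU(2)}_L\times\mathsf{U(1)}_L\times\mathsf{SU(4)}_R\\
\downarrow M\\
\mathsf{SU(3)}_C\times\mathsf{SU(2)}_L\times\mathsf{U(1)}_Y\,.
\end{array}
\end{equation}
The first step is due to $\langle\Phi_L\rangle\propto{\rm diag}(2,2,2,-3,-3)$ and $\langle\phi_R\rangle=\langle\phi_R^c\rangle=(0,0,0,0,v_R)^T$, with $v_R\sim\Lambda$.

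Hypercharge is $Y=Y_L+Y_R$, where $Y_L$ is the usual generator of $\mathsf{SU(5)}_L$. The charges of $\psi^c$ give
\begin{equation}
Y_R={\rm diag}\left(-\tfrac13,-\tfrac13,-\tfrac13,1,0\right),\qquad 2\,{\rm Tr}\,Y_R^2=\tfrac83\,.
\end{equation}
The last entry vanishes, so $Y_R$ is a generator of $\mathsf{SU(4)}_R$. Colour is the diagonal subgroup of $\mathsf{SU(3)}_L$ and $\mathsf{SU(3)}\subset\mathsf{SU(4)}_R$. The matching conditions at $M$ are therefore
\begin{equation}\label{match}
\alpha_y^{-1}=\tfrac53\,\alpha_{1L}^{-1}+\tfrac83\,\alpha_4^{-1},\qquad
\alpha_w^{-1}=\alpha_{2L}^{-1},\qquad
\alpha_s^{-1}=\alpha_{3L}^{-1}+\alpha_4^{-1}.
\end{equation}
For equal couplings they reproduce Eq.~\eqref{norm}.

Under $\mathsf{SU(4)}_R$ one has $\psi^c=4+1$ and $\chi^c=\overline4+6$. The Yukawa terms $\psi^c\chi^c\phi_R^c$ and $\chi^c\chi^c\phi_R$ give masses proportional to $v_R$ to $4+\overline4$ and to $6$. We take these couplings to be of order one, so that all the charged fields in $\psi^c$ and $\chi^c$ decouple at $\Lambda$. Left-right equality is thus imposed on the gauge couplings but not on the Yukawa couplings. The light quarks and leptons are those in $\psi$ and $\chi$, as they largely are in Ref.~\cite{BMT}.

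The second step uses the fragment $\omega_3\sim(3,1,-\frac13;\overline4)$ of $\omega$ and its conjugate. A coupling of $\omega\overline\omega$ to the adjoints splits the fragments of $\omega$, and one tuning leaves only this pair light. In terms of the $3\times3$ matrix $X=\omega_3\overline\omega_3$, its superpotential up to quartic order is
\begin{equation}\label{W}
W=m_\omega{\rm Tr}X+\frac{1}{2\Lambda}\left[\kappa\,{\rm Tr}X^2+\kappa'({\rm Tr}X)^2\right].
\end{equation}
All $F$- and $D$-terms vanish for
\begin{equation}
\omega_3=\overline\omega_3^{\,T}=v\,(\mathbf 1_3,0),\qquad v^2=-\frac{m_\omega\Lambda}{\kappa+3\kappa'}\,.
\end{equation}
Fifteen generators are broken, and they transform as $(8,1,0)+(3,1,-\frac43)+(\overline3,1,\frac43)+(1,1,0)$. We identify $M$ with the mass $g_4v$ of the colour-triplet gauge bosons. Fifteen of the 24 chiral components are absorbed. The other nine are the entries of $X$, a massive singlet and a colour octet. The canonically normalized octet $O$ appears as $\delta X=\sqrt2\,v\,O$, so its mass is
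\begin{equation}\label{m8}
m_8=\frac{2\kappa v^2}{\Lambda}=\frac{2\kappa}{g_4^2}\,\frac{M^2}{\Lambda}\,.
\end{equation}
The octet is thus lighter than $M$ without any further tuning.

Finally, $\alpha_w$ needs some additional matter. We consider two choices.

\emph{Triplet model.} The triplet $\Sigma_3\sim(1,3,0;1)$ in $\Phi_L$ has mass $M_S$. For a superpotential ${\rm Tr}f(\Phi_L)$ with $f$ quartic, the triplet and octet masses of $\Phi_L$ are independent~\cite{BFS}, so this is one more tuning. The model uses only fields of Ref.~\cite{EFG} and tests them against the same condition~\eqref{string}.

\emph{Doublet model.} Massless adjoint chiral fields do not occur at level one~\cite{Dienes}, so a string construction obeying Eq.~\eqref{string} cannot contain $\Sigma_3$. In the second model there are no adjoints, and $\mathsf{SU(5)}_L$ is taken to be broken by Wilson lines. The triplet is replaced by $n\ge3$ pairs of doublets $(1,2,0;1)$ of mass $M_2$. Such fractionally charged states are typical of Wilson line breaking~\cite{WW,Schellekens}. Every multiplet is then allowed at level one. In particular, $\omega_3$ has conformal weight $\frac13+\frac1{15}+\frac38<1$, and the new doublets have weight $\frac14$.

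In both models all other charged fields outside the MSSM have mass $\Lambda$. As in Ref.~\cite{EFG}, we assume the splitting of the multiplets at $\Lambda$ and treat thresholds as step functions.

\section{Gauge coupling unification}
\label{sec:gut}

Let $u=\ln(\mu/M_S)/2\pi$ and $A_i=\alpha_i^{-1}$. Below $M$ we set $(\alpha_1,\alpha_2,\alpha_3)=(\frac53\alpha_y,\alpha_w,\alpha_s)$, and above $M$ the same symbols denote $\alpha_{1L},\alpha_{2L},\alpha_{3L}$. We keep the top Yukawa coupling $\alpha_t=y_t^2/4\pi$ and neglect the others. The renormalization group equations (RGE) are~\cite{MV}
\begin{align}
\frac{dA_i}{du}&=-b_i-\sigma_i\,,\qquad \sigma_i=\frac1{4\pi}\Big(\sum_jb_{ij}\alpha_j-C_i\alpha_t\Big),\label{rge}\\
\frac{d\alpha_t}{du}&=\alpha_t\,(6\alpha_t-G)\,,\qquad G=\tfrac{16}3\alpha_3+3\alpha_2+\tfrac{13}{15}\alpha_1\,.\label{top}
\end{align}
The coefficients are listed in Appendix~\ref{app}. Define $\tau=\log_{10}(M_S/{\rm TeV})$, with $0\le\tau\le1$. As shown there, the measured couplings give
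\begin{equation}\label{input}
\begin{aligned}
A_1(0)&=57.48-1.50\,\tau\pm0.05\,,\\
A_2(0)&=30.77+1.16\,\tau\pm0.05\,,\\
A_3(0)&=11.22+2.56\,\tau\pm0.15\,.
\end{aligned}
\end{equation}
Throughout the paper, $\pm$ denotes the ends of an interval, and such errors are added linearly.

We describe a solution by $a=\alpha_U^{-1}$, $r=\alpha_4^{-1}(M)$ and the logarithms
\begin{equation}
L=\frac1{2\pi}\ln\frac{\Lambda}{M_S}\,,\quad x=\frac1{2\pi}\ln\frac{\Lambda}{M}\,,\quad
z=\frac1{2\pi}\ln\frac{M}{m_8}\,,\quad y=\frac1{2\pi}\ln\frac{\Lambda}{M_2}\,.
\end{equation}
The string relation~\eqref{string} becomes
\begin{equation}\label{L}
L=5.3951-0.3665\,\tau-\frac1{4\pi}\ln\frac a{4\pi}\,.
\end{equation}
For $4\pi\le a\le16$ this gives $L=5.385-0.3665\,\tau\pm0.011$, and hence
\begin{equation}\label{P}
\begin{aligned}
P_1&\equiv A_1(0)-\tfrac{33}5L=21.94+0.92\,\tau\pm0.13\,,\\
P_2&\equiv A_2(0)-3L=14.61+2.26\,\tau\pm0.09\,,\\
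P_3&\equiv A_3(0)+3L=27.37+1.47\,\tau\pm0.19\,.
\end{aligned}
\end{equation}

It is useful to recall why chiral matter alone fails~\cite{Franco}. If $\mathsf{SU(5)\times SU(5)}$ breaks directly to the SM group, Eq.~\eqref{norm} requires $A_1(L)=13a/5$. At one loop, additional chiral multiplets can only lower $A_1(L)$ from $P_1$. Thus
\begin{equation}\label{nogo}
\tfrac{13}5\,a\le P_1\le22.85+0.53\ln(a/4\pi)\,,
\end{equation}
which has no solution with $a\ge4\pi$.

The pattern~\eqref{pattern} avoids this bound because $b_4=-9$. Between $M$ and $\Lambda$, the combination $\frac53A_1+\frac83A_4$ in Eq.~\eqref{match} runs with the coefficient
\begin{equation}
\tfrac53\cdot\tfrac{41}5-\tfrac83\cdot9=-\tfrac{31}3\,,
\end{equation}
instead of the MSSM value $+11$. An unbroken $\mathsf{SU(5)}_R$ is much less effective. With the three right-handed generations, $\phi_R$, $\phi_R^c$ and one pair $(3,1,-\frac13;\overline5)$ plus conjugate, the corresponding coefficient is $\frac{43}3-\frac83\cdot5=+1$.

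Let us now integrate Eq.~\eqref{rge}. We collect the two-loop terms in
\begin{equation}\label{delta}
\delta_i=\int_0^L\sigma_i\,du\quad(i=1,2,3),\qquad \delta_4=-\int_{L-x}^L\sigma_4\,du\,.
\end{equation}
At $M$, Eq.~\eqref{match} lowers $A_1$ by $\frac85r$ and $A_3$ by $r$. The conditions $A_i(L)=a$ are then exactly
\begin{align}
a&=P_1-\tfrac85(r+x)-\delta_1\,,\label{c1}\\
a&=P_2-\delta_2\quad\text{(triplet)},\qquad a=P_2+2L-ny-\delta_2\quad\text{(doublets)},\label{c2}\\
a&=P_3-r-4x-3z-\delta_3\,,\label{c3}\\
a&=r+9x+\delta_4\,.\label{c4}
\end{align}
With $Q_i=P_i-\delta_i$, Eqs.~\eqref{c1}, \eqref{c3} and~\eqref{c4} are equivalent to
\begin{equation}\label{sol}
\begin{gathered}
r=\frac{45Q_1-53a}{64}+\frac{\delta_4}8\,,\qquad x=\frac{13a-5Q_1}{64}-\frac{\delta_4}8\,,\\
x+z=\frac{Q_3}3-\frac{3a+5Q_1}{24}\,.
\end{gathered}
\end{equation}

At one loop $\delta_i=0$, and these formulas are the complete solution. For the triplet model with $M_S=1$~TeV, the benchmark of Ref.~\cite{EFG}, they give
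\begin{equation}
a\simeq14.6\,,\quad r\simeq3.3\,,\quad M\simeq2\times10^{14}~\text{GeV},\quad m_8\simeq2\times10^{10}~\text{GeV}.
\end{equation}
The string coupling is $g_{\rm st}\simeq0.93$.

The coupling $\alpha_4(M)$ is moderately large, and one may ask whether other matter could reduce it. Add arbitrary chiral multiplets at arbitrary scales. At one loop they subtract nonnegative amounts $e_1$ and $e_4$ from the right-hand sides of Eqs.~\eqref{c1} and~\eqref{c4}. Eliminating $x$ gives
\begin{equation}\label{optimal}
53\,a+64\,r=45P_1-45e_1-8e_4\le45P_1\,.
\end{equation}
Both of our models have $e_1=e_4=0$. For a given $g_{\rm st}$ they therefore have the smallest $\alpha_4(M)$ possible with the pattern~\eqref{pattern}. Using the bound on $P_1$ in Eq.~\eqref{nogo}, we also see that every perturbative one-loop solution with this pattern has $g_{\rm st}\gtrsim0.8$ and $\alpha_4(M)>0.17$.

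At the price of a larger $\alpha_4$, one can work at level one without fractional charges. Replace the new doublets by pairs $(3,2,\frac16)$ and $(1,2,\frac12)$ with their conjugates, taken from the $10$ and $5$ of $\mathsf{SU(5)}_L$. Let $q$ and $h$ be the sums of $\ln(\Lambda/\text{mass})/2\pi$ over the two kinds of pair. We then subtract $(q+3h)/5$ in Eq.~\eqref{c1} and $2q$ in Eq.~\eqref{c3}, and replace $ny$ by $3q+h$. For $M_S=10$~TeV, $a=13$ and $z=x$, the one-loop solution is $r\simeq2.35$, $x\simeq1.18$, $q\simeq2.6$ and $h\simeq6.1$. We have not carried this variant to two loops.

\section{Two-loop analysis}
\label{sec:two}

Two-loop terms shift the inverse couplings by one or two units. This is comparable to $r$ and to the margin $a-4\pi$, so the one-loop solution does not settle the question. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $1~{\rm TeV}\le M_S\le10~{\rm TeV}$. Let the gauge couplings at $M_S$ take any values in the ranges~\eqref{input}, and let $y_t(M_S)\le0.88$. In the triplet model, and in the doublet model for every $n\ge3$, there are values of $m_8$, $M$ and $r$ (and of $M_2$) for which the solution of Eqs.~\eqref{rge} and~\eqref{top} satisfies}
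\begin{equation}
\alpha_{1L}=\alpha_{2L}=\alpha_{3L}=\alpha_4=\frac1{4\pi}\left(\frac{\Lambda}{\Lambda_s}\right)^2
\end{equation}
\emph{at a scale $\Lambda<\Lambda_s$. The parameters obey}
\begin{equation}\label{ranges}
\begin{aligned}
a&=13.14+2.26\,\tau\pm0.47\,,& r&=4.08-1.22\,\tau\pm0.80\,,\\
x&=0.95+0.39\,\tau\pm0.20\,,& z&=1.63-0.37\,\tau\pm0.60\,,\\
x+z&=2.58+0.02\,\tau\pm0.48\,.
\end{aligned}
\end{equation}
\emph{In particular, $0.88<g_{\rm st}<1$ and $M_S<m_8<M<\Lambda$.}

\medskip
The condition on $y_t$ accommodates the measured top mass for $\tan\beta\gtrsim5$. The proof treats $\delta=(\delta_1,\dots,\delta_4)$ as the unknown. A trial value of $\delta$ fixes the thresholds, and integrating the RGE returns a new value $\delta'$. We show that this map has a fixed point.

\paragraph{Trial parameters.} Let $\delta$ range over the box
\begin{equation}\label{box}
0.4\le\delta_1\le1.1\,,\quad 1.1\le\delta_2\le1.85\,,\quad 0.7\le\delta_3\le2.2\,,\quad 0\le\delta_4\le1\,.
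\end{equation}
In the doublet model we replace the lower limit on $\delta_2$ by zero.

In the triplet model we determine $a$ from $a=P_2-\delta_2$. The right-hand side maps $[4\pi,16]$ into itself and has derivative $3/(4\pi a)<0.02$. There is thus a unique solution in this interval, and it is continuous in $\delta_2$. In the doublet model we fix $a$ in the same way from $a=P_2-1.85$, and satisfy Eq.~\eqref{c2} by setting
\begin{equation}\label{ny}
ny=2L+1.85-\delta_2\,.
\end{equation}
Then $2L\le ny\le2L+1.85$, so that $0<y<L$ for $n\ge3$.

We define $r$, $x$ and $z$ by Eq.~\eqref{sol}. Since $Q_1=21.19+0.92\,\tau\pm0.48$ and $Q_3=25.92+1.47\,\tau\pm0.94$, the ranges~\eqref{ranges} hold throughout the box. We shall use the consequences
\begin{equation}\label{conseq}
\begin{gathered}
12.67\le a<16\,,\qquad 2<r\le4.88\,,\qquad 5<L<5.4\,,\qquad \frac xa\le\frac{1-r/a}{9}<0.1\,,\\
17.6<a+r+x=\frac{3a+5Q_1}8<20.1\,.
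\end{gathered}
\end{equation}

\paragraph{Truncated equations.} Denote by I, II and III the intervals of $u$ that correspond to $[M_S,m_8]$, $[m_8,M]$ and $[M,\Lambda]$. Consider the bands
\begin{equation}\label{bands}
\begin{gathered}
a+\tfrac{33}5(L-u)\le A_1\le A_1(0)-\tfrac{33}5u\,,\\
a+3(L-u)\le A_2\le A_2(0)-c\,u\,,\\
\underline A_3(u)\le A_3\le\min(14+3u,\,22.3)\,,\\
r+9(u-L+x)\le A_4\le a-9(L-u)\,.
\end{gathered}
\end{equation}
Here $c=3$ in the triplet model and $c=1$ in the doublet model. The function $\underline A_3$ equals $\min(11+2.8u,\,17.6)$ on I, $17.6$ on II, and $a$ on III. The bands are nonempty, because $P_1>a$, $P_2>a$, $L-x-z>1.9$ and $\delta_4\ge0$.

We truncate the RGE as follows. Whenever $A_j$ lies outside its band, we use the nearest edge of the band in evaluating $\sigma_i$ and $G$. From now on $\alpha_j$ denotes the truncated coupling. We integrate upwards from the data at $M_S$, with the trial thresholds and the trial $r$, and define $\delta'$ by Eq.~\eqref{delta}. On each interval the equations are Lipschitz and depend continuously on the parameters, so $\delta'$ is continuous in $\delta$.

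The top coupling stays below its initial bound $0.062$. Indeed, the bands give
\begin{equation}
G\ge\frac{16/3}{\min(14+3u,\,22.3)}+0.108\,.
\end{equation}
For $u\le1.5$ we have $G>6\times0.062$, so $\alpha_t$ decreases. Since $\int_0^{1.5}G\,du>0.657$, we find $\alpha_t(1.5)<0.062\,e^{0.558-0.657}<0.057$. It cannot rise above $0.057$ afterwards, because $G>0.347>6\times0.057$.

The $\alpha_3$ term in each of $\sigma_{1},\sigma_2,\sigma_3$ now exceeds the top term, since $\alpha_3\ge1/22.3$. On III we have $\alpha_4\ge1/a\ge\alpha_1,\alpha_3$. Therefore
\begin{equation}\label{signs}
\sigma_1,\ \sigma_2,\ \sigma_3\ge0\,,\qquad \sigma_4\le0\,.
\end{equation}

\paragraph{Bounds on the two-loop terms.} Let $I_j=\int\alpha_j\,du$ over the whole range of $\alpha_j$, and let $J_j$ be the same integral over III. Let $K_3$ be the integral of $\alpha_3$ over II. Finally, let $K_2=24I_2$ in the triplet model and $K_2=7n\int_{L-y}^L\alpha_2\,du$ in the doublet model. The coefficients of Appendix~\ref{app} give
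\begin{equation}\label{dprime}
\begin{aligned}
4\pi\delta_1'&=\tfrac{199}{25}I_1+\tfrac{27}5I_2+\tfrac{88}5I_3+\tfrac{32}{75}J_1+\tfrac{128}{15}J_3+12I_4-\tfrac{26}5I_t\,,\\
4\pi\delta_2'&=\tfrac95I_1+25I_2+24I_3+K_2-6I_t\,,\\
4\pi\delta_3'&=\tfrac{11}5I_1+9I_2+14I_3+54K_3+\tfrac{16}{15}J_1+\tfrac{136}3J_3+30I_4-4I_t\,,\\
4\pi\delta_4'&=\tfrac{99}2I_4-16J_3-\tfrac45J_1\,.
\end{aligned}
\end{equation}
Integrating the edges of the bands and using Eqs.~\eqref{ranges} and~\eqref{conseq}, we obtain Table~\ref{tab1}.

\begin{table}[h]
\caption{\label{tab1}Bounds on the integrals in Eq.~\eqref{dprime}. Entries in parentheses apply to the doublet model. The last column is rounded outwards.}
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{cccc}
\hline\hline
 & lower bound & upper bound & interval\\ \hline
$I_1$ & $\frac5{33}\ln\frac{57.6}{24.6}$ & $\frac5{33}\ln\big(1+\frac{35.64}{12.67}\big)$ & $[0.12,\,0.21]$\\
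$I_2$ & $\frac13\ln\frac{32}{17}$ $\big(\ln\frac{32}{27}\big)$ & $\frac13\ln\big(1+\frac{16.2}{12.67}\big)$ & $[0.21\,(0.16),\,0.275]$\\
$I_3$ & $\frac13\ln\frac{22.3}{14}+\frac{2.23}{22.3}$ & $\frac1{2.8}\ln\frac{17.6}{11}+\frac{3.05}{17.6}+\frac xa\big(1-\frac a{17.6}\big)$ & $[0.25,\,0.37]$\\
$I_4$ & $\frac19\ln\frac a{r+\delta_4}$ & $\frac19\ln\frac ar$ & $[0.08,\,0.24]$\\
$I_t$ & $0$ & $0.062\,L$ & $[0,\,0.34]$\\
$J_1$ & $0$ & $x/a$ & $[0,\,0.1]$\\
$J_3$ & $x/22.3$ & $x/a$ & $[0.03,\,0.1]$\\
$K_2$ & $24I_2$ $(0)$ & $24I_2$ $(7ny/a)$ & $[5.04\,(0),\,7]$\\
$K_3$ & $z/22.3$ & $z/17.6$ & $[0.029,\,0.13]$\\
\hline\hline
\end{tabular}
\end{table}

Substituting these intervals into Eq.~\eqref{dprime}, and using Eq.~\eqref{signs} for the lower bound on $\delta_4'$, we find
\begin{equation}
\begin{aligned}
5.6&\le4\pi\delta_1'\le13.5\,,&\qquad 14.4&\le4\pi\delta_2'\le23.2\,,\\
9.1&\le4\pi\delta_3'\le27.0\,,& 0&\le4\pi\delta_4'\le11.9\,.
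\end{aligned}
\end{equation}
In the doublet model the lower bound on $\delta_2'$ is replaced by zero. In both cases $\delta'$ lies in the box~\eqref{box}. By Brouwer's theorem, there is a point with $\delta'=\delta$. At that point Eqs.~\eqref{c1}--\eqref{c4} state that $A_i(L)=a$ for all four couplings.

\paragraph{Removing the truncation.} It remains to show that this trajectory lies inside the bands. We integrate from one end or the other and use Eq.~\eqref{signs}.
\begin{itemize}
\item $A_1$ falls at a rate of at least $33/5$ and jumps downwards at $M$. This gives both of its bounds.
\item $A_2$ falls at a rate of at least $c$, which gives the upper bound, and also the lower bound in the triplet model. In the doublet model,
\[
A_2-a\ge L-u+n\min(y,L-u)\ge\Big(1+\frac{ny}L\Big)(L-u)\ge3(L-u)\,.
\]
\item $A_4$ rises at a rate of at least $9$ from $r$ to $a$, which gives both of its bounds.
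\item On I we have $4\pi\sigma_3\le14/11+11.2/12.67$, so $A_3$ rises at a rate between $2.8$ and $3$. On II it equals $a+r+x+\int_u^L\sigma_3\,du$, which lies between $17.6$ and $20.1+2.2$. It then jumps downwards at $M$ and decreases to $a$ on III. These facts give both of its bounds.
\end{itemize}
The truncation is thus never active, and the trajectory solves the original RGE. This proves the theorem.

\medskip
Table~\ref{tab2} shows the centres of the intervals~\eqref{ranges}. The intervals themselves are conservative. As an estimate, which is not used in the proof, evaluating Eq.~\eqref{dprime} on piecewise linear trajectories in the triplet model at $M_S=3$~TeV gives $\delta\simeq(0.77,1.48,1.45,0.48)$. This is close to the centre of the box. At this $M_S$ the quartic coupling $\kappa$ needs no large hierarchy, so Eq.~\eqref{m8} accounts for the required octet mass.

In the doublet model with $n=6$ and $M_S=3$~TeV, Eq.~\eqref{ny} places $M_2$ between $10^{12}$ and $10^{13}$~GeV. The MSSM is then valid up to $m_8$, which exceeds $10^9$~GeV.

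\begin{table}[h]
\caption{\label{tab2}Central values from Eq.~\eqref{ranges}, with $\kappa$ from Eq.~\eqref{m8}. The theorem fixes $g_{\rm st}$ within $2\%$, $M$ within a factor of about $4$, and $m_8$ within a factor of about $20$.}
\centering
\begin{tabular}{ccccccc}
\hline\hline
$M_S$ [TeV] & $\alpha_U^{-1}$ & $g_{\rm st}$ & $\alpha_4^{-1}(M)$ & $M$ [GeV] & $m_8$ [GeV] & $\kappa$\\ \hline
1 & 13.1 & 0.98 & 4.1 & $1\times10^{15}$ & $5\times10^{10}$ & 0.02\\
3 & 14.2 & 0.94 & 3.5 & $4\times10^{14}$ & $4\times10^{10}$ & 0.2\\
10 & 15.4 & 0.90 & 2.9 & $1\times10^{14}$ & $4\times10^{10}$ & 4\\
\hline\hline
\end{tabular}
\end{table}

The theorem concerns the two-loop RGE with step thresholds, and we can estimate the effects that it omits. The ratio of the two-loop to the one-loop term for $\mathsf{SU(4)}_R$ is at most $0.44/r$, or about $0.13$ at $M_S=3$~TeV. The instanton superpotential of $\mathsf{SU(4)}_R$~\cite{ADS} contributes about $Me^{-2\pi r}$ to the octet mass, which is less than $10^{-4}m_8$ for the entries of Table~\ref{tab2}.

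Threshold and higher-loop corrections add to the $\delta_i$, and Eq.~\eqref{sol} gives their leading effect. For example, the octet gauge bosons are heavier than $M$ by a factor $[2(1+g_{3L}^2/g_4^2)]^{1/2}\simeq1.6$. This adds about $0.4$ to $\delta_3$ and changes only $m_8$, by a factor between 2 and 3. The value of $g_{\rm st}$ is set by $\delta_2$, which does not contain $\alpha_4$ at two loops. At $M_S=3$~TeV, a further correction of more than one unit in $\alpha_2^{-1}$ would be needed to reach $g_{\rm st}=1$.

\section{Conclusions}
\label{sec:concl}

We have shown that $\mathsf{SU(5)}_L\times\mathsf{SU(5)}_R$ admits two-loop unification of the gauge couplings with gravity at the perturbative heterotic scale, for any SUSY scale from 1 to 10~TeV. This answers the question raised at the end of Ref.~\cite{EFG} and removes the need for the very high SUSY scale of Ref.~\cite{Franco}. No representations have to be added. It is enough to leave $\mathsf{SU(4)}_R$ unbroken down to about $10^{14}$--$10^{15}$~GeV, and the $15$'s can then be omitted. The result also holds with a spectrum allowed at level one.

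The gauge bosons of mass $M$ do not endanger the proton. All MSSM fields are $\mathsf{SU(4)}_R$ singlets, and $\omega_3$ has no renormalizable superpotential coupling to them. Baryon number, with $\omega_3$ neutral, is therefore conserved by the renormalizable R-parity-even interactions below $\Lambda$ and by $\langle\omega_3\rangle$. Operators that violate it are suppressed by $\Lambda\simeq5\times10^{17}$~GeV, about 25 times the usual GUT scale.

The construction has some costs. The right-handed Yukawa couplings must be large, so they cannot copy the left-handed ones, and the generalized seesaw for charged fermions is given up. The light fragments of the GUT multiplets require tunings, as in earlier models. The fractionally charged states of the doublet model must be diluted by inflation. Finally, we have established the unification conditions in field theory and have not constructed a compactification. Finding a level-one vacuum with this spectrum, and computing its heavy thresholds, remains an open problem.

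\appendix
\section{Beta coefficients and low-energy input}
\label{app}

For a supersymmetric theory, let $T_i(R)$ be the total Dynkin index of a chiral multiplet $R$, and let $c_i$ denote quadratic Casimirs. Then~\cite{MV}
\begin{equation}
\begin{aligned}
b_i&=\sum_RT_i(R)-3c_i(G)\,,\\
b_{ij}&=4\sum_RT_i(R)\,c_j(R)+\delta_{ij}\,c_i(G)\Big[2\sum_RT_i(R)-6c_i(G)\Big].
\end{aligned}
\end{equation}
For the MSSM,
\begin{equation}
b_i=\left(\tfrac{33}5,1,-3\right),\quad
b_{ij}=\begin{pmatrix}199/25&27/5&88/5\\ 9/5&25&24\\ 11/5&9&14\end{pmatrix},\quad
C_i=\left(\tfrac{26}5,6,4\right).
\end{equation}
The triplet adds $2$ to $b_2$ and $24$ to $b_{22}$. The $n$ doublet pairs add $n$ to $b_2$ and $7n$ to $b_{22}$. On interval II the octet adds $3$ to $b_3$ and $54$ to $b_{33}$.

On interval III the octet is part of $\omega_3+\overline\omega_3$. This pair has $T_i=(\frac85,0,4,3)$ and $c_i=(\frac1{15},0,\frac43,\frac{15}8)$. Together with the $\mathsf{SU(4)}_R$ gauge multiplet it contributes
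\begin{equation}
\Delta b_i=\left(\tfrac85,0,4,-9\right),\qquad
\Delta b_{ij}=\begin{pmatrix}32/75&0&128/15&12\\ 0&0&0&0\\ 16/15&0&136/3&30\\ 4/5&0&16&-99/2\end{pmatrix},
\end{equation}
and $C_4=0$.

Below $M_S$ we use the SM coefficients
\begin{equation}
b_i=\left(\tfrac{41}{10},-\tfrac{19}6,-7\right),\quad
b_{ij}=\begin{pmatrix}199/50&27/10&44/5\\ 9/10&35/6&12\\ 11/10&9/2&-26\end{pmatrix},\quad
C_i=\left(\tfrac{17}{10},\tfrac32,2\right).
\end{equation}
The $\overline{\rm MS}$ values at $M_Z$ are $g_1=0.461228(26)$, $g_2=0.65096(4)$, $g_3=1.2123(46)$ and $y_t=0.967(4)$~\cite{AHS}. They give $A_i(M_Z)=59.072(7),\ 29.655(4),\ 8.550(65)$.

Let $t=\ln(\mu/M_Z)/2\pi$, which equals $0.38115+0.36647\,\tau\le0.748$ at $M_S$. In this range $\alpha_t<0.076$, $\sigma_1,\sigma_2\ge0$ and $\sigma_3\le0$. Hence $A_1\ge55.9$, $A_2\ge29.6$ and $A_3\ge8.48+7t$. The integrals of $\alpha_1,\alpha_2,\alpha_3$ over $t$ are then at most $0.0134$, $0.0253$ and $0.069$. The two-loop terms therefore shift $A_1$, $A_2$ and $A_3$ by amounts in $[-0.06,0]$, $[-0.08,0]$ and $[0,0.16]$, respectively. Conversion to $\overline{\rm DR}$ subtracts $c_i(G)/12\pi$ from $A_i$~\cite{AKT}. Adding these shifts and the $1\sigma$ experimental errors to the one-loop running gives Eq.~\eqref{input}.

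\end{document}
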